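\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title{\textbf{Triangular Truncation in a Random Order}\\
\textbf{and the Cost of Shuffling Once}\\
\textbf{in Sequential Iterative Processes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
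\maketitle

\begin{abstract}
We study sequential iterative processes in which the constraints are shuffled
once and then swept repeatedly in that order. Their speed is controlled by the
norm of the triangular part of a randomly reordered Hermitian $n\times n$
matrix $B$. Oswald and Zhou asked whether the expectation of this norm is
$O(\Vert B\Vert)$, or at least $o(\log n)\Vert B\Vert$. We answer both
questions: its largest possible value is
$(1/\pi+o(1))\log\log n\,\Vert B\Vert$. We also give a doubly exponential tail
bound and a refinement for positive semidefinite matrices. From these we
determine, up to absolute constants, the worst-case rate of the preshuffled
Kaczmarz and SOR methods on ill-conditioned systems, and we improve the known
rates for linear inequalities and for coordinate descent.
\end{abstract}

\section{Introduction\label{sec:intro}}

This work is related to an identity that Cegielski and Censor
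\cite[Section 3]{CC12} used to extrapolate a composition of cutter operators.
One sweep can be viewed as a polygon with sides $y^{1},\ldots,y^{n}$; they add up
the inequalities satisfied by the single steps. This produces a triangular sum
of inner products $\langle y^{l},y^{j}\rangle$, which they evaluate from the
lengths of the sides and of the closing chord alone. The result is a computable
step size of the kind introduced by Dos Santos \cite{DSa87} and by Gearhart and
Koshy \cite{GK89}. Over the complex numbers the identity determines only the
real part of the triangular sum. The imaginary part is a signed area of the
polygon, and it carries all the dependence on the order of the sides. How large
can this area be? How much smaller does it become if the order is drawn at
random? And what does the answer say about methods that shuffle their data only
once, before the first sweep?

In matrix terms these are questions about the strictly lower triangular part
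$L_{\tau}$ of a Hermitian $n\times n$ matrix $B$ whose rows and columns are
listed in the order $\tau$. In the worst order the ratio
$\Vert L_{\tau}\Vert/\Vert B\Vert$ can grow like $\frac{1}{\pi}\log n$, and no
faster, see \cite{ACN92,Mat93}. Oswald \cite{Osw94} showed that this logarithm
enters, squared, the convergence rate of the successive over-relaxation (SOR)
method. Oswald and Zhou \cite{OZ15} carried the estimate over to the Kaczmarz
method and replaced $n$ by the rank. In \cite{OZ17}, following a suggestion of
Kashin, they deduced from the paving theorem of Marcus, Spielman and Srivastava
\cite{MSS15} that \textit{some} order makes the ratio bounded. They also proved
that $\Vert\E L_{\tau}L_{\tau}^{\ast}\Vert\leq4\Vert B\Vert^{2}$ for a
uniformly random $\tau$. This estimate applies when a new order is drawn for
every sweep (for that scheme see also \cite{KLY25,TC26}), but not when one
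order is reused. For the latter, \textit{preshuffled}, scheme they posed the
following problem \cite[end of Section 2]{OZ17}. Is
\begin{equation}
\gamma_{n}:=\sup\left\{  \E\Vert L_{\tau}\Vert\mid B\in\mathbb{C}^{n\times
n},\ B=B^{\ast},\ \Vert B\Vert\leq1\right\}  \label{e-gamma}
\end{equation}
bounded, or at least $o(\log n)$? Preshuffling has recently been studied for
random data in \cite{DABR26} and in combination with extrapolation in
\cite{WSHX26}. To our knowledge, no bound on $\gamma_{n}$ of order smaller than
$\log n$ has been available.

We prove that
\begin{equation}
\gamma_{n}=\left(  \frac{1}{\pi}+o(1)\right)  \log\log n. \label{e-answer}
\end{equation}
Thus a random order does not remove the loss, but it reduces the effective
dimension from $n$ to about $\log n$. The proof has three steps. We split off
the order-free Hermitian part. We bound the area of a
polygon with $k$ sides, for every order. Then we show that, in a random order,
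the interaction of more than about $\log n$ indices contributes only a bounded
amount. The first two steps are classical in spirit. The third is the new one,
and it uses the Hoeffding decomposition with a modified grading.

An iterated logarithm also appears in Bourgain's theorem \cite{Bou89} on random
rearrangements of uniformly bounded orthonormal systems, which concerns a
different, maximal, operator. Random paving of matrices with small entries is
treated by Tropp \cite{Tro08}. We use neither result, and we make no assumption
on the size of the entries.

Section \ref{sec:prelim} fixes the notation and recalls two facts that
we use. The upper and lower bounds are proved in Section \ref{sec:main}.
In Section \ref{sec:appl} we apply them to projection methods, with and without
extrapolation, and to coordinate descent.

\section{Preliminaries\label{sec:prelim}}

Inner products are linear in the first argument, and $\ii$ is the imaginary
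unit. For matrices, $\Vert\cdot\Vert$ is the spectral norm and
$\Vert\cdot\Vert_{F}$ is the Frobenius norm. Logarithms are natural, and
$c_{0},c_{1},\ldots$ are positive absolute constants. For a Hermitian matrix $B$
we denote by $D$ its diagonal part and by $B_{T}$ its principal submatrix with
index set $T$. An \textit{order} $\tau$ is a listing of $\{1,\ldots,n\}$, and
$l\prec j$ means that $l$ comes before $j$ in it.

\begin{definition}
\label{d-LK}\rm
The \textit{triangular part} $L_{\tau}$ and the \textit{area matrix} $K_{\tau}$
of $B$ are
\begin{equation}
(L_{\tau})_{jl}:=\left\{
\begin{array}{ll}
B_{jl}, & \text{if }l\prec j,\\
0, & \text{otherwise,}
\end{array}
\right.  \qquad K_{\tau}:=\frac{1}{2}(L_{\tau}-L_{\tau}^{\ast}).
\end{equation}
\end{definition}

Neither matrix depends on $D$, and $K_{\tau}$ is skew-Hermitian. The identity
of \cite{CC12}, written for vectors $y^{1},\ldots,y^{n}$ of a real or complex
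Hilbert space, reads
\begin{equation}
\Real\sum_{l\prec j}\langle y^{l},y^{j}\rangle=\frac{1}{2}\Big\Vert\sum
_{j}y^{j}\Big\Vert^{2}-\frac{1}{2}\sum_{j}\Vert y^{j}\Vert^{2}. \label{e-CC}
\end{equation}
A positive semidefinite $B$ is a Gram matrix,
$B_{jl}=\langle v^{l},v^{j}\rangle$. With $y^{j}:=x_{j}v^{j}$, the triangular
sum in (\ref{e-CC}) is $\langle L_{\tau}x,x\rangle$. Hence
\begin{equation}
L_{\tau}=\frac{1}{2}(B-D)+K_{\tau},\qquad\langle K_{\tau}x,x\rangle
=\ii\Imag\sum_{l\prec j}\langle y^{l},y^{j}\rangle. \label{e-split}
\end{equation}
If $0\leq B\leq\Lambda I$, then also $0\leq D\leq\Lambda I$, so that
\begin{equation}
\Vert B-D\Vert\leq\Lambda\qquad\text{and}\qquad\Vert L_{\tau}\Vert\leq\Vert
K_{\tau}\Vert+\Lambda/2. \label{e-LK}
\end{equation}

A \textit{random order} is always uniformly distributed. We generate it from
independent uniform random variables $t_{1},\ldots,t_{n}\in\lbrack0,1]$ by
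letting $l\prec j$ when $t_{l}<t_{j}$. Then $K_{\tau}=K(t)$ almost surely,
where
\begin{equation}
K(t)_{jl}:=\frac{1}{2}\sgn(t_{j}-t_{l})B_{jl},\qquad\sgn0:=0.
\end{equation}
The relative orders on disjoint sets of indices are independent.

The second fact that we need is the Hoeffding decomposition \cite{Hoe48,ES81}.
Every $g\in L^{2}([0,1]^{n})$ is, in a unique way, an orthogonal sum of
functions $g_{T}$, $T\subseteq\{1,\ldots,n\}$, where $g_{T}$ depends only on
$(t_{l})_{l\in T}$ and has mean zero in each of these variables. We adapt it to
the space $\X:=L^{2}([0,1]^{n};\mathbb{C}^{n})$, with norm
$\Vert f\Vert^{2}=\sum_{j}\E|f_{j}|^{2}$, by allowing the $j$-th component to
depend freely on its own variable $t_{j}$.

\begin{definition}
\label{d-level}\rm
For a nonempty $T\subseteq\{1,\ldots,n\}$, let $\X_{T}$ consist of all
$f\in\X$ such that
\begin{itemize}
\item[(i)] $f_{j}=0$ for $j\notin T$;
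\item[(ii)] for $j\in T$, the function $f_{j}$ depends only on
$(t_{l})_{l\in T}$ and has mean zero in $t_{l}$ for every
$l\in T\setminus\{j\}$.
\end{itemize}
We say that $f$ has \textit{level at most} $k$ if it lies in the sum of the
spaces $\X_{T}$ with $|T|\leq k$.
\end{definition}

Joining, for each $j\in T$, the Hoeffding terms of $f_{j}$ indexed by $T$ and
by $T\setminus\{j\}$, we see that $\X$ is the orthogonal sum of the spaces
$\X_{T}$. We write $f^{T}$ for the orthogonal projection of $f$ onto $\X_{T}$.
Constant vectors have level at most $1$.

\section{Main results\label{sec:main}}

We begin with a bound that holds in every order. It is a finite-dimensional
form of the classical estimates for Volterra operators in \cite{GK70}. We prove
it by expanding the polygon in a Fourier series, as in Hurwitz's proof of the
isoperimetric inequality.

\begin{lemma}
\label{l-area}Let $0\leq B\leq I$ and $\tr B\leq b$, where $b>0$. Then, for
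every order $\tau$,
\begin{equation}
\Vert K_{\tau}\Vert\leq\frac{1}{\pi}+\frac{1}{2\pi}\log(1+2b).
\end{equation}
\end{lemma}

\begin{proof}
Since $K_{\tau}$ is skew-Hermitian, it suffices to bound
$|\langle K_{\tau}x,x\rangle|$ for a unit vector $x$. Discard the indices with
$x_{j}=0$ and partition $[0,1]$ into intervals $J_{j}$ of lengths
$|x_{j}|^{2}$, arranged in the order $\tau$. With $y^{j}=x_{j}v^{j}$ as in
(\ref{e-split}), put $h(s):=y^{j}/|x_{j}|^{2}$ for $s\in J_{j}$. Then
\begin{equation}
\langle K_{\tau}x,x\rangle=\frac{1}{2}\int_{0}^{1}\!\!\int_{0}^{1}
\sgn(s-s^{\prime})\langle h(s^{\prime}),h(s)\rangle\,ds^{\prime}ds,
\end{equation}
because each square $J_{j}\times J_{j}$ contributes zero. The functions
$e^{\ii\pi qs}$, with $q$ an odd integer, form an orthonormal basis of
$L^{2}([0,1])$ and satisfy
\begin{equation}
\frac{1}{2}\int_{0}^{1}\sgn(s-s^{\prime})e^{\ii\pi qs^{\prime}}ds^{\prime
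}=\frac{e^{\ii\pi qs}}{\ii\pi q}.
\end{equation}
If $h_{q}$ are the coefficients of $h$ in this basis, we obtain
\begin{equation}
\langle K_{\tau}x,x\rangle=\sum_{q\text{ odd}}\frac{\Vert h_{q}\Vert^{2}}
{\ii\pi q}. \label{e-fourier}
\end{equation}
We have $h_{q}=\sum_{j}\alpha_{jq}x_{j}v^{j}$, where $\alpha_{jq}$ is the mean
of $e^{-\ii\pi qs}$ over $J_{j}$. As $|\alpha_{jq}|\leq1$ and $B\leq I$, it
follows that $\Vert h_{q}\Vert^{2}\leq1$. By Parseval's identity,
$\sum_{q}\Vert h_{q}\Vert^{2}=\sum_{j}\Vert v^{j}\Vert^{2}\leq b$. The positive
and the negative $q$ contribute to (\ref{e-fourier}) with opposite signs, and
each of the two contributions has modulus at most
\begin{equation}
\frac{1}{\pi}\sum_{p=1}^{\lceil b\rceil}\frac{1}{2p-1}\leq\frac{1}{\pi}\left(
1+\frac{1}{2}\log(2\lceil b\rceil-1)\right)  .
\end{equation}
Since $2\lceil b\rceil-1\leq1+2b$, the assertion follows.
\end{proof}

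Let $\K:\X\rightarrow\X$ be the operator of multiplication by $K(t)$. We write
it as the sum of its block diagonal part and a remainder,
\begin{equation}
\K_{0}f:=\sum_{T}(\K f^{T})^{T},\qquad\K_{1}:=\K-\K_{0}.
\end{equation}
The next lemma shows that the logarithmic growth is confined to $\K_{0}$, where
it depends on $|T|$ and not on $n$.

\begin{lemma}
\label{l-split}Let $0\leq B\leq I$ and $B_{jj}\leq d$ for all $j$, where $d>0$.
Define
\begin{equation}
\kappa(k):=\frac{1}{\pi}+\frac{1}{2\pi}\log(1+2kd)\text{ \ for real }k\geq0.
\end{equation}
Then:
\begin{itemize}
\item[$\mathrm{(i)}$] $\K_{0}$ leaves each $\X_{T}$ invariant and has norm at
most $\kappa(|T|)$ on it;
\item[$\mathrm{(ii)}$] $\K$ and $\K_{1}$ raise the level by at most one;
\item[$\mathrm{(iii)}$] $\Vert\K_{1}\Vert\leq3/2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $f,g\in\X_{T}$, the form $\langle\K f,g\rangle$ involves only the
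submatrix $K(t)_{T}$. This is the area matrix of $B_{T}$ in the induced order,
and Lemma \ref{l-area} applies with $b=|T|d$.

(ii) If $f\in\X_{T}$, then $(\K f)_{j}$ depends only on the variables indexed
by $T\cup\{j\}$. Hence $\K f$ has level at most $|T|+1$. The claim for $\K_{1}$
now follows from (i).

(iii) For $f,g\in\X$ we have
\begin{equation}
\langle\K f,g\rangle=\frac{1}{2}\sum_{j\neq l}\ \sum_{T\ni l}\ \sum_{T^{\prime
}\ni j}B_{jl}\,\E\left[  \sgn(t_{j}-t_{l})f_{l}^{T}\,\overline{g_{j}
^{T^{\prime}}}\right]  . \label{e-form}
\end{equation}
Suppose that an index $p\notin\{j,l\}$ belongs to exactly one of $T$ and
$T^{\prime}$. Then one factor under the expectation has mean zero in $t_{p}$
and the other two do not depend on $t_{p}$, so the term vanishes. We may
therefore assume that $T\setminus\{j,l\}=T^{\prime}\setminus\{j,l\}$. If
$j\in T$ and $l\in T^{\prime}$, then $T=T^{\prime}$, and these terms add up to
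$\langle\K_{0}f,g\rangle$. Three groups of terms remain.

\textit{Group 1:} $j\notin T$ and $l\in T^{\prime}$, so that
$T^{\prime}=T\cup\{j\}$. These terms add up to
\begin{equation}
\frac{1}{2}\sum_{T}\sum_{j\notin T}\E\left[  F_{T,j}\,\overline{g_{j}
^{T\cup\{j\}}}\right]  ,\qquad F_{T,j}:=\sum_{l\in T}B_{jl}\sgn(t_{j}
-t_{l})f_{l}^{T}. \label{e-group1}
\end{equation}
For $j\notin T$, the variable $t_{j}$ is independent of $(t_{l})_{l\in T}$, so
we can replace all the $t_{j}$ by one integration variable $s$. Using
$\Vert B\Vert\leq1$ we get
\begin{equation}
\sum_{j\notin T}\E|F_{T,j}|^{2}=\int_{0}^{1}\E\sum_{j\notin T}\Big|\sum_{l\in
T}B_{jl}\sgn(s-t_{l})f_{l}^{T}\Big|^{2}ds\leq\Vert f^{T}\Vert^{2}.
\end{equation}
Each component $g_{j}^{T^{\prime}}$ occurs at most once in (\ref{e-group1}). By
the Cauchy--Schwarz inequality, this group has modulus at most
$\frac{1}{2}\Vert f\Vert\Vert g\Vert$.

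\textit{Group 2:} $j\in T$ and $l\notin T^{\prime}$, so that
$T=T^{\prime}\cup\{l\}$. Interchanging $f$ and $g$ gives the same bound.

\textit{Group 3:} $j\notin T$ and $l\notin T^{\prime}$, so that
$T=R\cup\{l\}$ and $T^{\prime}=R\cup\{j\}$, with distinct $j,l$ in the
complement $R^{c}$ of a set $R$. Let $F^{R}(s)$ be the vector indexed by
$l\in R^{c}$ whose entries are $f_{l}^{R\cup\{l\}}$ evaluated at $t_{l}=s$.
Define $G^{R}(s)$ from $g$ in the same way. Both vectors also depend on
$(t_{p})_{p\in R}$. The terms of this group add up to
\begin{equation}
\frac{1}{2}\sum_{R}\E\int_{0}^{1}\!\!\int_{0}^{1}\sgn(s-s^{\prime})\left\langle
(B-D)_{R^{c}}F^{R}(s^{\prime}),G^{R}(s)\right\rangle ds^{\prime}ds.
\end{equation}
We have $\sum_{R}\E\int_{0}^{1}\Vert F^{R}(s)\Vert^{2}ds=\Vert f\Vert^{2}$, and
likewise for $g$. By (\ref{e-LK}) and the Cauchy--Schwarz inequality, this
group also has modulus at most $\frac{1}{2}\Vert f\Vert\Vert g\Vert$.

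Adding the three bounds proves (iii).
\end{proof}

\begin{theorem}
\label{t-tail}Let $B$ be a Hermitian matrix, and let $\Lambda,d>0$ and $r\geq1$
satisfy
\begin{equation}
0\leq B\leq\Lambda I,\qquad\max_{j}B_{jj}\leq d,\qquad\Vert B-D\Vert_{F}
^{2}\leq r\Lambda^{2}.
\end{equation}
Define
\begin{equation}
\Theta(\beta):=\Lambda\left(  4+\frac{1}{2\pi}\log\left(  1+\frac{2\beta
d}{\Lambda}\right)  \right)  . \label{e-Theta}
\end{equation}
Then, for a random order $\tau$ and every $\beta>0$,
\begin{equation}
\Prob\left(  \Vert L_{\tau}\Vert\geq\Theta(\beta)\right)  \leq re^{-\beta}.
\label{e-tail}
\end{equation}
Consequently, $\E\Vert L_{\tau}\Vert\leq\Theta(1+\log r)$.
\end{theorem}

\begin{proof}
By scaling we may assume that $\Lambda=1$. Put
$\ell:=\frac{1}{2\pi}\log(1+2\beta d)$, so that $\kappa(\beta)=\ell+1/\pi$. For
$k>\beta$ we have $(1+2kd)/(1+2\beta d)\leq k/\beta$. Together with the
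monotonicity of $\kappa$, this gives
\begin{equation}
\beta\kappa(k)\leq\beta\kappa(\beta)+\frac{k}{2\pi}\text{ \ for all }k\geq0.
\label{e-concave}
\end{equation}
Fix $\epsilon\in\{\ii,-\ii\}$. All our operators are bounded, so we have the
norm convergent Dyson expansion
\begin{equation}
e^{\beta\epsilon\K}=\sum_{q=0}^{\infty}\int e^{s_{q}\epsilon\K_{0}}
(\epsilon\K_{1})e^{s_{q-1}\epsilon\K_{0}}\cdots(\epsilon\K_{1})e^{s_{0}
\epsilon\K_{0}}\,ds_{1}\cdots ds_{q}.
\end{equation}
The $q$-th integral is over the simplex $s_{0},\ldots,s_{q}\geq0$,
$s_{0}+\cdots+s_{q}=\beta$, of volume $\beta^{q}/q!$. Apply the expansion to a
vector $f$ of level at most $2$. By Lemma \ref{l-split}, all intermediate
vectors in the $q$-th term have level at most $q+2$, and on such vectors
$\K_{0}$ has norm at most $\kappa(q+2)$. Using (\ref{e-concave}) we obtain
\begin{align}
\Vert e^{\beta\epsilon\K}f\Vert &  \leq\Vert f\Vert\sum_{q=0}^{\infty}
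\frac{(3\beta/2)^{q}}{q!}e^{\beta\kappa(q+2)}\nonumber\\
&  \leq\Vert f\Vert\exp\left(  \beta\kappa(\beta)+\frac{1}{\pi}+\frac{3\beta
}{2}e^{1/(2\pi)}\right)  \leq2e^{\beta(\ell+5/2)}\Vert f\Vert. \label{e-dyson}
\end{align}
Here we used $e^{1/\pi}<2$ and $1/\pi+\frac{3}{2}e^{1/(2\pi)}<5/2$.

Let $H:=\ii K(t)$, which is Hermitian, and let $e^{1},\ldots,e^{n}$ be the
coordinate vectors, regarded as constant elements of $\X$. Each $\K e^{j}$ has
level at most $2$, and
\begin{equation}
\sum_{j}\Vert\K e^{j}\Vert^{2}=\frac{1}{4}\Vert B-D\Vert_{F}^{2}\leq\frac{r}{4}.
\end{equation}
Therefore (\ref{e-dyson}) yields
\begin{align}
\E\left[  \Vert H\Vert^{2}e^{\beta\Vert H\Vert}\right]   &  \leq\E\tr\left(
H^{2}e^{\beta H}+H^{2}e^{-\beta H}\right) \nonumber\\
&  =\sum_{\epsilon=\pm\ii}\sum_{j}\langle e^{\beta\epsilon\K}\K e^{j},\K
e^{j}\rangle\leq re^{\beta(\ell+5/2)}.
\end{align}
By Markov's inequality,
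$\Prob(\Vert K_{\tau}\Vert\geq\ell+7/2)\leq re^{-\beta}$, and (\ref{e-tail})
follows from (\ref{e-LK}).

Finally, (\ref{e-tail}) says that $\Vert L_{\tau}\Vert$ is stochastically
dominated by $\Theta(\log r+Z)$, where $Z$ is exponentially distributed with
mean $1$. The function $\Theta$ is concave, so Jensen's inequality gives the
bound on the expectation.
\end{proof}

\begin{remark}
\label{r-rank}\rm
One can always take $r=\rank B$ for $B\neq0$, since
$\Vert B-D\Vert_{F}\leq\Vert B\Vert_{F}$. Solving (\ref{e-Theta}) for $\beta$
shows that the tail in (\ref{e-tail}) is doubly exponential.
\end{remark}

We turn to lower bounds. For the applications we need polygons that close up,
i.e., test vectors in the kernel of $B$. For a singular positive semidefinite
$B$ define
\begin{equation}
\theta_{\tau}(B):=\max\left\{  |\langle K_{\tau}x,x\rangle|\mid x\in
\mathbb{C}^{n},\ Bx=0,\ \Vert x\Vert=1\right\}  .
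\end{equation}
By (\ref{e-split}), $\theta_{\tau}(B)\leq\Vert L_{\tau}\Vert$. Let $E_{s}$ be
the $s\times s$ matrix of ones. The first example below underlies the lower
bound of Sun and Ye \cite{SY21} for cyclic coordinate descent. The second is a
periodic relative of the Toeplitz examples used for triangular truncation
\cite{ACN92,Osw94}.

\begin{lemma}
\label{l-ex}$\mathrm{(i)}$ For $s\geq3$ and every order,
$\theta_{\tau}(E_{s})\geq s/11$.

$\mathrm{(ii)}$ For all integers $m,s\geq1$ there is a real, singular, positive
semidefinite matrix $B^{m,s}$ of size $6ms$, with unit diagonal and norm $3s$,
such that
\begin{equation}
\Prob\left(  \theta_{\tau}(B^{m,s})\geq\frac{3s}{2\pi}\log m\right)
\geq(6m)^{-6ms}.
\end{equation}
\end{lemma}

\begin{proof}
If $\zeta=e^{2\ii\varphi}\neq1$ and $\zeta^{k}=1$, then multiplication by
$1-\zeta$ shows that
\begin{equation}
\frac{1}{k}\sum_{1\leq l<j\leq k}\zeta^{j-l}=\frac{\zeta}{1-\zeta}=-\frac{1}
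{2}+\frac{\ii}{2}\cot\varphi. \label{e-cot}
\end{equation}

(i) By symmetry it suffices to consider the natural order. The unit vector
$x_{l}=s^{-1/2}e^{-2\pi\ii l/s}$ lies in the kernel of $E_{s}$. By
(\ref{e-cot}), $\theta_{\tau}(E_{s})\geq\frac{1}{2}\cot(\pi/s)$. This is at
least $s/11$, since $s^{-1}\cot(\pi/s)$ increases with $s$ and exceeds $2/11$
at $s=3$.

(ii) Let $k:=6m$ and $Q:=\{\pm(m+1),\ldots,\pm2m\}$, and define
\begin{equation}
B_{jl}^{m,1}:=\frac{1}{2m}\sum_{q\in Q}e^{2\pi\ii q(j-l)/k},\qquad1\leq j,l\leq
k.
\end{equation}
This matrix is real, has unit diagonal, and is three times an orthogonal
projection. The unit vector $x_{l}=k^{-1/2}e^{2\pi\ii ml/k}$ lies in its
kernel, because $m$ is not congruent modulo $k$ to an element of $Q$. In the
natural order, (\ref{e-cot}) with $\zeta=e^{2\pi\ii(q-m)/k}$ gives
\begin{align}
\Imag\langle L_{\tau}x,x\rangle &  =\frac{1}{4m}\sum_{p=1}^{m}\left(  \cot
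\frac{\pi p}{k}-\cot\frac{\pi(2m+p)}{k}\right) \nonumber\\
&  \geq\frac{3}{2\pi}\sum_{p=1}^{m}\left(  \frac{1}{p}-\frac{1}{2m+p}\right)
\geq\frac{3}{2\pi}\log m. \label{e-logm}
\end{align}
We used $\cot a-\cot b=\int_{a}^{b}\sin^{-2}u\,du\geq1/a-1/b$ for
$0<a<b<\pi$, and $\sum_{p=1}^{m}1/p\geq\log m+1/2$.

Now put $B^{m,s}:=B^{m,1}\otimes E_{s}$, so that each index is replaced by a
group of $s$ indices. The unit vector $x\otimes s^{-1/2}(1,\ldots,1)$ lies in
the kernel. Suppose that $\tau$ lists the first group, then the second, and so
on. Pairs within one group contribute real numbers to the triangular sum, and
the other pairs contribute $s$ times the sum evaluated in (\ref{e-logm}). Such
an order has probability $(s!)^{k}/(ks)!\geq k^{-ks}$.
\end{proof}

\begin{theorem}
\label{t-main}The constants $\mathrm{(\ref{e-gamma})}$ satisfy, for all
sufficiently large $n$,
\begin{equation}
\frac{1}{\pi}\log\log n-\frac{1}{\pi}\log\log\log n-c_{0}\leq\gamma_{n}
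\leq\frac{1}{\pi}\log\log n+9. \label{e-main}
\end{equation}
In particular, $\mathrm{(\ref{e-answer})}$ holds. The lower bound is achieved
by real symmetric matrices.
\end{theorem}

\begin{proof}
Let $B=B^{\ast}$ and $\Vert B\Vert\leq1$. The matrix $B+I$ has the same
triangular parts as $B$ and satisfies the assumptions of Theorem \ref{t-tail}
with $\Lambda=d=2$ and $r=n$. For $n\geq3$ we obtain
\begin{equation}
\E\Vert L_{\tau}\Vert\leq8+\frac{1}{\pi}\log(3+2\log n)\leq\frac{1}{\pi}
\log\log n+9.
\end{equation}

For the lower bound, let $m$ be the largest integer such that $k:=6m$ satisfies
$k^{k+2}\leq n$. Then $k\leq\log n$ and $(k+8)\log(k+6)>\log n$, so that
$m\geq c_{1}\log n/\log\log n$. Let $B$ be the direct sum of $k^{k+1}$ copies
of $B^{m,1}$ and an identity matrix, of total size $n$. The orders on the
copies are independent. By Lemma \ref{l-ex}(ii), the probability that no copy
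has $\theta_{\tau}\geq\frac{3}{2\pi}\log m$ is at most
$(1-k^{-k})^{k^{k+1}}\leq e^{-k}$. The real symmetric matrix $\frac{2}{3}B-I$
has norm at most $1$, and its triangular parts are $\frac{2}{3}$ times those of
$B$. Hence $\gamma_{n}\geq(1-e^{-6m})\frac{1}{\pi}\log m$, which implies the
left inequality in (\ref{e-main}).
\end{proof}

\begin{remark}
\rm
The same proof gives the upper bound with $\max(3,\rank B)$ in place of $n$. We
do not know which side of (\ref{e-main}) is correct to within an additive
constant.
\end{remark}

The matrices that arise in iterative methods are positive semidefinite with
unit diagonal. For them the answer also depends on the norm, through the
quantity
\begin{equation}
\Gamma(n,\Lambda):=\Lambda\log\left(  2+\frac{\log n}{\Lambda}\right)  .
\end{equation}

\begin{theorem}
\label{t-psd}Let $3\leq\Lambda\leq n$.
\begin{itemize}
\item[$\mathrm{(i)}$] Every positive semidefinite $n\times n$ matrix $B$ with
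unit diagonal and $\Vert B\Vert\leq\Lambda$ satisfies
$\E\Vert L_{\tau}\Vert\leq c_{2}\Gamma(n,\Lambda)$.
\item[$\mathrm{(ii)}$] There is a real singular matrix $B$ in this class such
that $\theta_{\tau}(B)\geq c_{3}\Gamma(n,\Lambda)$ with probability at least
$1/2$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) is Theorem \ref{t-tail} with $d=1$ and $r=n$. For (ii), put
$u:=(\log n)/\Lambda$. If $u\leq100$, take the direct sum of
$E_{\lfloor\Lambda\rfloor}$ and an identity matrix, and apply Lemma
\ref{l-ex}(i).

If $u>100$, let $m:=\lfloor\sqrt{u}\rfloor$, $s:=\lfloor\Lambda/3\rfloor$ and
$k:=6ms\leq2m\Lambda$. Then
\begin{equation}
k\log(12m)\leq2\Lambda\sqrt{u}\log(12\sqrt{u})\leq\Lambda u=\log n,
\end{equation}
so that $k(6m)^{k}\leq(12m)^{k}\leq n$. Take the direct sum of $(6m)^{k}$
copies of $B^{m,s}$ and an identity matrix. By Lemma \ref{l-ex}(ii) and
independence, with probability at least $1-1/e$ some copy has
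$\theta_{\tau}\geq\frac{3s}{2\pi}\log m$. Since $s\geq\Lambda/6$ and
$\log m\geq\frac{1}{4}\log(2+u)$, the assertion follows.
\end{proof}

\section{Applications\label{sec:appl}}

In the methods below the order is drawn once and used in all sweeps. The matrix
$B$ is real and positive semidefinite with unit diagonal, and
$\Lambda\geq\Vert B\Vert$. For $\delta\in(0,1)$ we put
\begin{equation}
\Theta_{\delta}:=\Lambda\left(  4+\frac{1}{2\pi}\log\left(  1+\frac
{2\log(\rank B/\delta)}{\Lambda}\right)  \right)  . \label{e-Thetadelta}
\end{equation}
By Theorem \ref{t-tail} and Remark \ref{r-rank}, the event
$\Vert L_{\tau}\Vert\leq\Theta_{\delta}$ has probability at least $1-\delta$.
It depends only on $B$ and $\tau$. Hence the resulting estimates hold
simultaneously for all starting points, all right-hand sides and all sweeps.

\subsection{Preshuffled projection methods for linear equations and
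inequalities}

Let $a^{1},\ldots,a^{n}\in\mathbb{R}^{N}$ be unit vectors, let $A$ be the
matrix with these rows, and let $B:=AA^{\top}$. Consider the sets
$C_{j}:=\{x\mid\langle a^{j},x\rangle\in I_{j}\}$, where each $I_{j}$ is a
closed interval, possibly a point or a half-line. Assume that
$C:=\bigcap_{j}C_{j}\neq\emptyset$. By Hoffman's theorem \cite{Hof52} there is
a $\mu>0$ with
\begin{equation}
\sum_{j=1}^{n}\dist^{2}(x,C_{j})\geq\mu\dist^{2}(x,C)\text{ \ for all }x.
\label{e-hoffman}
\end{equation}
For equations, the best $\mu$ is the least nonzero eigenvalue of $B$.

Fix $\omega\in(0,2)$. A sweep from $x$ applies the relaxed projections
$I+\omega(P_{C_{j}}-I)$ in the order $\tau$ and ends at a point $Ux$. Write its
steps as $y^{j}=\omega\xi_{j}a^{j}$. The \textit{plain} method is
$x^{k+1}=Ux^{k}$. The \textit{extrapolated} method is
$x^{k+1}=x^{k}+\sigma(x^{k})(Ux^{k}-x^{k})$, where
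\begin{equation}
\sigma(x):=\frac{\Vert Ux-x\Vert^{2}+\omega(2-\omega)\Vert\xi\Vert^{2}}{2\Vert
Ux-x\Vert^{2}}\text{ \ if }Ux\neq x, \label{e-sigma}
\end{equation}
and $\sigma(x):=1$ otherwise. For $\omega=1$ this is the step size of
\cite{CC12}.

\begin{corollary}
\label{c-proj}With probability at least $1-\delta$, for all $x^{0}$ and all
$k\geq0$,
\begin{equation}
\dist^{2}(x^{k},C)\leq\left(  1-\frac{\nu\mu}{(1+\omega\Theta_{\delta})^{2}
}\right)  ^{k}\dist^{2}(x^{0},C), \label{e-rate}
\end{equation}
where $\nu=\omega(2-\omega)$ for the plain method, and
$\nu=\max\{\omega(2-\omega),(2-\omega)^{2}/(4\Lambda)\}$ for the extrapolated
method.
\end{corollary}

\begin{proof}
Let $z:=P_{C}x$, $w:=Ux-x$ and $G:=\omega(2-\omega)\Vert\xi\Vert^{2}$. Step $j$
starts at $x+\sum_{l\prec j}y^{l}$, so the characterization of the metric
projection gives
$\langle y^{j},z-x-\sum_{l\prec j}y^{l}\rangle\geq\omega\xi_{j}^{2}$. Summing
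over $j$ and applying (\ref{e-CC}), as in \cite{CC12}, we get
\begin{equation}
2\langle w,z-x\rangle\geq\Vert w\Vert^{2}+G. \label{e-cut}
\end{equation}
Thus the plain step decreases $\Vert x-z\Vert^{2}$ by at least $G$. If $w\neq0$,
the extrapolated step decreases it by at least
\begin{equation}
\frac{(\Vert w\Vert^{2}+G)^{2}}{4\Vert w\Vert^{2}}\geq\max\left\{
G,\frac{G^{2}}{4\Vert w\Vert^{2}}\right\}  \geq\nu\Vert\xi\Vert^{2},
\end{equation}
because $\Vert w\Vert^{2}\leq\omega^{2}\Lambda\Vert\xi\Vert^{2}$. If $w=0$,
then $\xi=0$ by (\ref{e-cut}). In all cases the decrease is at least
$\nu\Vert\xi\Vert^{2}$.

The function $\rho_{j}(s):=P_{I_{j}}s-s$ is $1$-Lipschitz, and
\begin{equation}
\xi_{j}=\rho_{j}\left(  \langle a^{j},x\rangle+\omega(L_{\tau}\xi)_{j}\right)
,\qquad\dist(x,C_{j})=|\rho_{j}(\langle a^{j},x\rangle)|.
\end{equation}
Hence $\sum_{j}\dist^{2}(x,C_{j})\leq(1+\omega\Vert L_{\tau}\Vert)^{2}
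\Vert\xi\Vert^{2}$. Together with (\ref{e-hoffman}), this proves (\ref{e-rate})
on the event $\Vert L_{\tau}\Vert\leq\Theta_{\delta}$.
\end{proof}

For equations and the plain method, the passage from $\Vert L_{\tau}\Vert$ to a
rate is that of \cite{Osw94,OZ15}. There the place of $\Theta_{\delta}$ is
taken by a multiple of $\Lambda\log n$ or of $\Lambda\log\rank B$. For fixed
$\delta$ and $\omega=1$, the factor $\log^{2}n$ in the number of sweeps is now
at most of order $(\log\log n)^{2}$, and it disappears when
$\Lambda\geq\log n$.

\subsection{The worst-case rate of the preshuffled Kaczmarz and SOR methods}

Let $A$ be square and nonsingular, and consider the system $Ax=0$. Then
$\xi=-(I+\omega L_{\tau})^{-1}Ax$, and the Kaczmarz sweep
$U=I-\omega A^{\top}(I+\omega L_{\tau})^{-1}A$ is similar to the SOR iteration
matrix $I-\omega(I+\omega L_{\tau})^{-1}B$. Denote their common spectral radius
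by $\varrho_{\tau}$. We show that (\ref{e-rate}) is sharp for the plain method,
even as a statement about the asymptotic rate.

\begin{corollary}
\label{c-sharp}Let $3\leq\Lambda\leq n$ and $\omega\in(0,2)$. For every
sufficiently small $\mu>0$ there is a real $n\times n$ matrix $A$ with unit
rows, such that $AA^{\top}$ has norm at most $\Lambda$ and least eigenvalue
$\mu$, and such that, with probability at least $1/2$,
\begin{equation}
\varrho_{\tau}^{2}\geq1-c_{4}\frac{\omega(2-\omega)\mu}{(1+\omega
\Gamma(n,\Lambda))^{2}}. \label{e-lower}
\end{equation}
\end{corollary}

\begin{proof}
Take $B$ from Theorem \ref{t-psd}(ii), with triangular part $L_{\tau}$ and area
matrix $K_{\tau}$. Put $B_{\mu}:=\mu I+(1-\mu)B$ and $A:=B_{\mu}^{1/2}$. This
$A$ has the stated rows and spectrum. Fix an order $\tau$. The number
$1-\mu\eta$ is an eigenvalue of the sweep if and only if
\begin{equation}
\det\left(  B_{\mu}-\mu\eta\,(\omega^{-1}I+(1-\mu)L_{\tau})\right)  =0.
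\label{e-det}
\end{equation}
Let $\Pi$ be the orthogonal projection onto $\ker B$, and let
$\alpha:=1/\omega-1/2>0$. By (\ref{e-split}), the compression of
$\omega^{-1}I+L_{\tau}$ to $\ker B$ is $\alpha I+\Pi K_{\tau}\Pi$. The second
summand is real and skew-symmetric with norm $\theta:=\theta_{\tau}(B)$, so it
has the eigenvalue $\ii\theta$.

Write (\ref{e-det}) in an orthonormal basis adapted to
$\ker B\oplus\operatorname{ran}B$, and divide the rows belonging to $\ker B$ by
$\mu$. As $\mu\rightarrow0$, the matrix tends to a block triangular one. Its
determinant converges, locally uniformly in $\eta$, to a nonzero multiple of
\begin{equation}
\det\nolimits_{\ker B}\left(  I-\eta(\alpha I+\Pi K_{\tau}\Pi)\right)  .
\end{equation}
This polynomial equals $1$ at $\eta=0$ and vanishes at
$\eta=1/(\alpha+\ii\theta)$. By Hurwitz's theorem, (\ref{e-det}) has a root that
tends to the latter point. Therefore
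\begin{equation}
\varrho_{\tau}^{2}\geq1-\frac{2\alpha\mu}{\alpha^{2}+\theta^{2}}-o(\mu
)=1-\frac{\omega(2-\omega)\mu}{(1-\omega/2)^{2}+\omega^{2}\theta^{2}}-o(\mu).
\end{equation}
There are finitely many orders, so the error term is uniform in $\tau$. With
probability at least $1/2$ we have $\theta\geq c_{3}\Gamma(n,\Lambda)$. The
last denominator is then at least $c_{5}(1+\omega\Gamma(n,\Lambda))^{2}$: use
$(1-\omega/2)^{2}\geq1/4$ if $\omega\leq1$, and $\omega\Gamma(n,\Lambda)\geq1$
otherwise. This gives (\ref{e-lower}).
\end{proof}

Since $\Theta_{1/2}\leq c_{6}\Gamma(n,\Lambda)$, Corollaries \ref{c-proj} and
\ref{c-sharp} match up to absolute constants. For $\omega=1$ and small $\mu$,
the worst-case number of sweeps needed, with probability $1/2$, to reduce the
error by a fixed factor is of exact order
\begin{equation}
\frac{\Lambda^{2}}{\mu}\log^{2}\left(  2+\frac{\log n}{\Lambda}\right)  .
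\end{equation}

\begin{remark}
\rm
The best choice of $\omega$ lowers this number to order
$\Gamma(n,\Lambda)/\mu$. By (\ref{e-lower}), no fixed relaxation parameter
lowers it further. The extrapolated method, with $\omega=1/\Theta_{\delta}$,
has by (\ref{e-rate}) a contraction factor of at most $1-\mu/(16\Lambda)$. Thus
the step size (\ref{e-sigma}) removes the remaining logarithm and reaches the
order $\Lambda/\mu$ of the simultaneous projection method. We claim no lower
bound for the extrapolated method.
\end{remark}

\subsection{Preshuffled coordinate descent for composite quadratic problems}

Consider the minimization of
\begin{equation}
\Psi(x):=\frac{1}{2}\langle Bx,x\rangle-\langle b,x\rangle+\sum_{j=1}^{n}
\psi_{j}(x_{j}),
\end{equation}
where the $\psi_{j}$ are proper, lower semicontinuous and convex. This includes
the Lasso and quadratic programs with box constraints. A sweep minimizes $\Psi$
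exactly over each coordinate, in the order $\tau$, and leads from $x^{k}$ to
$x^{k+1}$. Assume that $\Psi(x^{0})<\infty$, that $x^{\ast}$ is a minimizer,
and that $\Vert x-x^{\ast}\Vert\leq R$ whenever $\Psi(x)\leq\Psi(x^{0})$. Sun
and Hong \cite{SH15} proved a bound of order $\Lambda^{2}R^{2}\log^{2}n/k$ for
an arbitrary fixed order. The same type of argument, combined with Theorem
\ref{t-tail}, gives the following improvement for a random one.

\begin{corollary}
\label{c-cd}With probability at least $1-\delta$, for all $k\geq1$,
\begin{equation}
\Psi(x^{k})-\Psi(x^{\ast})\leq\frac{4\Theta_{\delta}^{2}R^{2}}{k}.
\end{equation}
\end{corollary}

\begin{proof}
Suppose that $\Vert L_{\tau}\Vert\leq\Theta_{\delta}$. Put
$\Delta_{k}:=\Psi(x^{k})-\Psi(x^{\ast})$, $y:=x^{k+1}-x^{k}$ and
$M:=2\Theta_{\delta}^{2}R^{2}$. Each coordinate problem is $1$-strongly convex,
so $\Delta_{k}-\Delta_{k+1}\geq\frac{1}{2}\Vert y\Vert^{2}$. Right after step
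$j$, zero is a partial subgradient of $\Psi$ in coordinate $j$. The later steps
change the $j$-th entry of $Bx$ by $(L_{\tau}^{\top}y)_{j}$. Hence
$L_{\tau}^{\top}y\in\partial\Psi(x^{k+1})$, and
$\Delta_{k+1}\leq\Theta_{\delta}R\Vert y\Vert$.

As $\Vert y\Vert\leq2R$ and $\Theta_{\delta}\geq1$, we conclude that
$\Delta_{k+1}\leq M$ and $\Delta_{k}\geq\Delta_{k+1}+\Delta_{k+1}^{2}/M$. If
$\Delta_{k+1}>0$, this gives
\begin{equation}
\frac{1}{\Delta_{k+1}}-\frac{1}{\Delta_{k}}\geq\frac{1}{M+\Delta_{k+1}}
\geq\frac{1}{2M}.
\end{equation}
Summation yields $\Delta_{k}\leq2M/k$.
\end{proof}

\end{document}
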